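\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\ex}{{\mathbb{E}}}
\newcommand{\sbar}{\bar{\sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defs}{Definition}

\title{Entropy Gain under Frame Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a homogeneous quantum system in thermal equilibrium to which a local
unitary operation is applied at a uniformly random position. Ignorance of the
position raises the von Neumann entropy. Di\'osi conjectured in 2007 that, in
the limit of large volume, this gain equals the thermodynamic entropy
production, that is, the relative entropy between the perturbed state and the
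Gibbs state. For systems without interaction this is a theorem of Csisz\'ar,
Hiai, and Petz.

The first result is a proof of the conjecture for every finite-range spin
system, in any dimension and at any positive temperature, with an error that is
polynomially small in the volume. Nothing is assumed about the decay of
correlations, so critical points and phase coexistence are included.

The second result is a formula for operations of any size. On $N$ sites, the
gain of an operation supported on $n$ sites equals $\ex\min\{\beta W,\ln N\}$ up
to an error $O(1+\ln n)$, where $W$ is the random work and $\beta$ the inverse
temperature. When the volume is exponential in $n$, this gives a sharp threshold
for the validity of Di\'osi's relation.

The third result is a necessary and sufficient condition for the relation to
hold for general states and compact symmetry groups. As applications we treat
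power-law interactions and a Fermi gas in the continuum.
\end{abstract}

\begin{IEEEkeywords}
Entropy production, frame averaging, Gibbs state, Holevo information,
Lieb--Robinson bound, relative entropy, twirling, work distribution
\end{IEEEkeywords}

\section{Introduction}
\label{intro}

Thermodynamics says that work done on a large reservoir is dissipated and
produces entropy. Quantum mechanics says that the von Neumann entropy does not
change, since the evolution is unitary. To reconcile the two statements some
information must be discarded, and one may ask which information accounts
\emph{exactly} for the thermodynamic value.

Di\'osi, Feldmann, and Kosloff \cite{DFK} proposed an answer for a reservoir of
independent molecules: it is enough to forget which molecule was hit. Their
conjecture was proved by Csisz\'ar, Hiai, and Petz \cite{CHP}. Di\'osi \cite{Dio}
then proposed the answer for an interacting reservoir: it is enough to forget
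\emph{where} the perturbation took place, that is, to average over translations
of the spatial frame. He stated the resulting entropy identity as a conjecture
\cite[eq.~(27)]{Dio} and supported it, for Gibbs states, with an argument that
he describes as heuristic. We know of no proof for interacting systems.

In this paper we prove Di\'osi's conjecture for quantum spin systems at all
temperatures and bound the speed of convergence. We then let the perturbation
grow with the volume and determine the gain up to a logarithmic term. This shows
that the identity holds, to first order, as long as the entropy production stays
below the logarithm of the volume, and that it fails beyond that point. Finally,
we characterize the reference states for which the identity is true.

Section \ref{pform} describes the model and its relation to earlier work. The
results are stated in Section \ref{result} and proved in Section \ref{analysis},
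and Section \ref{conclusion} lists some remaining questions. For basic
properties of quantum entropy we refer to \cite{OP}.

\section{Problem formulation and background}
\label{pform}

Let $\rho=\sum_i p_i|i\rangle\langle i|$ be a density operator on a separable
Hilbert space, with all $p_i>0$ and with finite entropy
$S(\rho)=-\tr\rho\ln\rho$. Let $x\mapsto T_x$ be a strongly continuous unitary
representation of a compact group $G$ that commutes with $\rho$, and let $dx$ be
the Haar probability measure. Given a unitary $U$ we put $U_x=T_xUT_x^*$ and
\[
\sigma=U\rho U^*,\qquad \sbar=\int_G T_x\sigma T_x^*\,dx=\int_G U_x\rho U_x^*\,dx\;.
\]
Thus $\sigma$ is the perturbed state and $\sbar$ is its frame average. We write
$S(\sigma\|\rho)=\tr\sigma(\ln\sigma-\ln\rho)$ for the relative entropy.

\begin{defs}
The \emph{entropy gain} is $\chi=S(\sbar)-S(\sigma)$. The \emph{entropy
production} is $D=S(\sigma\|\rho)$.
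\end{defs}

With $U_{ij}=\langle i|U|j\rangle$, let $\xi$ be the random variable that takes
the value $\xi_{ij}=\ln(p_j/p_i)$ with probability $p_j|U_{ij}|^2$. We assume
throughout that $\ex|\xi|<\infty$. Directly from the definition,
\begin{align}\label{jar}
\ex\,\xi=D,\qquad \ex\,e^{-\xi}=1\;.
\end{align}
If $\rho=e^{-\beta H}/\tr e^{-\beta H}$ then $\xi=\beta W$, where the work $W$ is
the difference between energy measurements made after and before the operation
\cite{Tas}. In this case $D=\beta\,\ex W$ is the mean work divided by the
temperature. Since $[H,U]$ has entries $\xi_{ij}U_{ij}/\beta$, we also have
\begin{align}\label{second}
\ex\,\xi^2\leq\beta^2\|[H,U]\|^2\;.
\end{align}

If $\omega$ is a faithful $G$-invariant state then
$\tr\sigma\ln\omega=\tr\sbar\ln\omega$. In particular
$S(\sbar)\leq-\tr\sbar\ln\rho=S(\rho)+D<\infty$, and
\begin{align}\label{pyth}
S(\sigma\|\omega)=\chi+S(\sbar\|\omega)\;.
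\end{align}
The choices $\omega=\sbar$ and $\omega=\rho$ give the known identities
\cite{GMS,CHP}
\begin{align}\label{ident}
\chi=S(\sigma\|\sbar),\qquad D-\chi=S(\sbar\|\rho)\geq0\;.
\end{align}
\emph{Di\'osi's conjecture} is that $D-\chi\to0$ when $U$ is a fixed local
operation, $G$ is the group of translations, and the volume tends to infinity.
By \eqref{ident}, it says that an operation performed at an unknown position
leaves a state that cannot be told from equilibrium, even by a measurement of
the whole system.

Our main setting is the following \emph{lattice model}. Let
$\Lambda=(\mathbb{Z}/L\mathbb{Z})^d$, with the sup-distance, and let $N=L^d$.
Each site carries the same finite-dimensional spin, and $G=\Lambda$ acts by
translations. The state $\rho$ is the Gibbs state at inverse temperature
$\beta\in(0,\infty)$ of
\[
H=\sum_{x\in\Lambda}h_x,\qquad h_x=T_xh_0T_x^*,\qquad\|h_0\|\leq J\;,
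\]
where $h_0$ is self-adjoint and supported in the ball of radius $r\geq1$ around
the origin, and $L>2r$. The unitary $U$ is supported on a nonempty set
$X\subset\Lambda$. We put
\[
\kappa=(2r+1)^d,\qquad\gamma=\frac{1}{2J\kappa^2}\;.
\]

The closest earlier result is that of Csisz\'ar, Hiai, and Petz \cite{CHP}, where
$\rho$ is a product state and the state of one site is replaced. In that case
the convex-split lemma of Anshu, Devabathini, and Jain \cite{ADJ} gives the rate
$D-\chi=O(1/N)$. The analytic proof in \cite{CHP} applies a law of large numbers
to the translates of the likelihood ratio $\rho^{-1/2}\sigma\rho^{-1/2}$, which
are then independent and bounded. Interaction removes both properties.
Correlations need not decay. Moreover the likelihood ratio involves the
evolution of $U$ in imaginary time, which in dimension two or more can cease to
be bounded at a finite temperature \cite{Bou}. Our proof does not use the
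likelihood ratio, and it replaces independence by locality of the dynamics.

\section{Results}
\label{result}

We begin with the conjecture itself.

\begin{thm}\label{main}
Fix $d,r,J,\beta$ and a finite set $X$ of sites. For every
$0<s<\min\{1,2\gamma/\beta\}$ there is a constant $C$ such that, in the lattice
model, for every $L$ and every unitary $U$ supported on $X$,
\[
0\leq D-\chi\leq C\,N^{-s}\;.
\]
The bound holds with $s=1$ if $\beta<2\gamma$, or if $d=1$, or if the terms $h_x$
commute with each other.
\end{thm}

\noindent The theorem does not require uniqueness of the infinite-volume Gibbs
state. For instance, it gives the rate $1/N$ for the Ising model in any dimension
at its critical temperature.

The exponent $s=1$ cannot be improved. Indeed, suppose that the variance of $H$
is at most $vN$ at every inverse temperature in $[0,\beta]$, as is the case with
$v=J^2$ when $h_0$ acts on a single site. Positivity of the relative entropy
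between $\sbar$ and the Gibbs state at $\beta-\lambda$ gives, for
$0\leq\lambda\leq\beta$,
\[
S(\sbar\|\rho)\geq\lambda\,\ex W-\ln\tr\rho\,e^{\lambda(H-\tr\rho H)}
\geq\lambda\,\ex W-\lambda^2vN/2\;.
\]
Hence $D-\chi\geq(\ex W)^2/(2vN)$ for large $N$.

A position carries at most $\ln N$ nats, so $\chi\approx D$ must fail when the
operation is too large. The next theorem shows that this is the only
obstruction, and that it applies separately to each value of the work.

\begin{thm}\label{formula}
There is a constant $C$, depending only on $d,r,J,\beta$, such that in the
lattice model, for every $L$, every set $X$, and every unitary $U$ supported on
$X$,
\[
-5\ln|X|-C\;\leq\;\chi-\ex\min\{\beta W,\ln N\}\;\leq\;\ln4\;.
\]
\end{thm}

\begin{cor}\label{threshold}
Consider a sequence of lattice models with fixed $d,r,J,\beta$, in which
$n=|X|\to\infty$ and $(\ln N)/n\to\alpha\in[0,\infty)$. If $\beta W/n$ converges
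in distribution to $\xi_\infty$, then
\[
\chi/n\to\ex\min\{\xi_\infty,\alpha\},\qquad D/n\to\ex\,\xi_\infty\;.
\]
In particular, $D-\chi=o(n)$ if and only if $\xi_\infty\leq\alpha$ almost surely.
\end{cor}

\begin{proof}[Proof of Corollary \ref{threshold}]
At most $\kappa n$ terms $h_x$ meet $X$, so $\|[H,U]\|\leq2J\kappa n$. By
\eqref{second} the variables $\beta W/n$ are bounded in $L^2$, hence uniformly
integrable. Now use \eqref{jar} and Theorem \ref{formula}.
\end{proof}

\subsection*{Example: spins in a field}
\noindent Take a ring of two-level spins with $h_0=b\,|1\rangle\langle1|$, $b>0$,
and let $U$ flip the $n$ spins in $X$. A spin is excited with probability
$p=1/(1+e^{\beta b})$, and $W=b(n-2K)$ with $K$ binomial of parameters $n$ and
$p$. By Corollary \ref{threshold},
\[
\frac{\chi}{n}\to\min\Big\{(1-2p)\ln\frac{1-p}{p},\;\alpha\Big\}\;.
\]
The transition occurs at the known threshold for locating a pattern sent at an
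unknown time over a binary symmetric channel \cite{CTW}. Corollary
\ref{threshold} gives an entropic form of that threshold for interacting quantum
media.

The example also shows that an error of order $\ln|X|$ is needed in Theorem
\ref{formula}. Let $N=n^2$ and let $X$ consist of every $n$th site. Then $\sigma$
has at most $n$ distinct translates, so $\chi\leq\ln n$. On the other hand
$\ex\min\{\beta W,\ln N\}=2\ln n-o(1)$ by Hoeffding's inequality.
\hfill$\square$

\subsection{General states and groups}\label{general}

In \cite{Dio} the relation is also put forward for reference states that need
not be thermal. Some hypothesis is then necessary. On $N$ qubits, let $\rho$ be
diagonal, with mass $2/3$ spread uniformly over the strings of even parity and
mass $1/3$ over those of odd parity, and let $U$ flip one qubit. Then $\sigma$ is
translation invariant, so $\chi=0$, whereas $D=\frac13\ln2$ for every $N$.

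To state the exact condition we write
\[
A(z)=\rho^{-z}A\rho^{z}\;.
\]
For a Gibbs state and real $u$, $A(iu)$ is the Heisenberg evolution of $A$ at
time $\beta u$.

\begin{thm}\label{criterion}
Consider a sequence of systems $(\rho,G,T,U)$ as in Section \ref{pform} for which
the variables $\xi$ are uniformly integrable. Then $D-\chi\to0$ if and only if
\begin{align}\label{cond}
\tr\big[(\sbar-\rho)\,U(iu)U(iu')^*\big]\to0\qquad\text{for all }u,u'\in\mathbb{R}\;.
\end{align}
Condition \eqref{cond} holds in particular if
\begin{align}\label{abel}
\int_G\|[U(iu),U_x]\|\,dx\to0\qquad\text{for all }u\in\mathbb{R}\;.
\end{align}
\end{thm}

\noindent By \eqref{second}, a Gibbs state therefore satisfies Di\'osi's relation
as soon as $\|[H,U]\|$ stays bounded and \eqref{abel} holds. Neither requirement
involves correlations. We give two applications.

\emph{Power-law interactions.} Let $H=\sum_{Z\subset\Lambda}h_Z$ be translation
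invariant, with $h_Z$ supported on $Z$ and
\[
\sum_{Z\ni a,b}\|h_Z\|\leq J(1+\dist(a,b))^{-d-\varepsilon}\qquad\text{for all }a,b\in\Lambda,
\]
for some $\varepsilon>0$. Then $\|[H,U]\|\leq2J|X|$. The Lieb--Robinson bound of
\cite{NOS} gives constants $c,v$, independent of $L$, such that
\[
\|[U(iu),U_x]\|\leq c\,e^{v|u|}\sum_{a\in X}\sum_{b\in X+x}(1+\dist(a,b))^{-d-\varepsilon}\;.
\]
The sum over $x$ is bounded uniformly in $L$. Hence \eqref{abel} holds for fixed
$X$, and the conjecture is true at every $\beta$.

\emph{A Fermi gas in the continuum.} Let $\rho$ be the grand-canonical state of
free fermions on a torus of volume $V$, with one-particle Hamiltonian
$h=-\Delta-\mu$, and let $G$ be the group of all translations of the torus. Fix a
smooth normalized mode $\psi$ of compact support, put
$n_\psi=a^*(\psi)a(\psi)$, and let $U=1+(e^{i\vartheta}-1)n_\psi$. The
anticommutation relations give $\|[H,U]\|\leq4\|h\psi\|$ and
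\[
\|[U(iu),U_x]\|\leq8\,|\langle e^{iu\beta h}\psi,\psi(\cdot-x)\rangle|\;.
\]
By Parseval's identity, the mean square over $x$ of this inner product is
$\sum_k|\hat\psi_k|^4\leq\|\psi\|_1^2/V$, where the $\hat\psi_k$ are the
coefficients of $\psi$ in the orthonormal Fourier basis. So \eqref{abel} holds.

\subsection{Non-unitary operations}

Unitarity of the perturbation is not essential.

\begin{cor}\label{channel}
In the lattice model, let $\Phi$ be a fixed quantum channel acting on a fixed set
$X$, and let $\omega$ be the frame average of $\Phi(\rho)$. Then, as
$L\to\infty$,
\[
S(\omega)-S(\Phi(\rho))=S(\Phi(\rho)\|\rho)-o(1)\;.
\]
\end{cor}

\noindent When $h_0$ acts on one site and $\Phi$ replaces the state of one site,
this is the theorem of \cite{CHP} for a faithful reference state.

\begin{proof}[Proof of Corollary \ref{channel}]
As in \eqref{ident}, we must show that $S(\omega\|\rho)\to0$. Attach to every site
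an ancilla of dimension $k\geq2$, with $k$ so large that $\Phi$ is realized by a
unitary $U$ acting on $X$ and on one ancilla in $X$, prepared in the state
$|0\rangle$. Fix $\eta\in(0,1)$ and prepare all ancillas in the state
\[
(1-\eta)|0\rangle\langle0|+\frac{\eta}{k-1}\,(1-|0\rangle\langle0|)\;.
\]
This is the Gibbs state of a single-site Hamiltonian, so Theorem \ref{main}
applies to the enlarged system. Tracing out the ancillas maps its frame-averaged
state to $(1-\eta)\omega+\eta\omega'$ for some state $\omega'$. By data
processing,
\[
S\big((1-\eta)\omega+\eta\omega'\,\big\|\,\rho\big)\to0\;.
\]
The entropy of this mixture is at most
$(1-\eta)S(\omega)+\eta S(\omega')+H_2(\eta)$, with $H_2$ the binary entropy.
The last display is therefore at least $(1-\eta)S(\omega\|\rho)-H_2(\eta)$. Hence
$\limsup S(\omega\|\rho)\leq H_2(\eta)/(1-\eta)$, and we let $\eta\to0$.
\end{proof}

\section{Analysis}\label{analysis}

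We first prove the upper bound on the gain, and then the lower bounds. Both rest
on a representation of the relative entropy as an integral of quadratic
variational problems, indexed by a threshold $t$ on the inverse likelihood ratio.
For the pair $(\sigma,\rho)$ the optimizer is an average of $U$ over the
dynamics, and so it is nearly local. Most translates of $U$ nearly commute with
it, which makes it nearly optimal for the pair $(\sigma,\sbar)$ as well.

The representation is Kosaki's \cite{Kos} (see also \cite[Chapter 5]{OP}), and we
include its short proof. Locality of the dynamics has also been used at all
temperatures to bound the conditional mutual information of Gibbs states, by Chen
and Rouz\'e \cite{CR} and by Yang \cite{Yang}, the latter through a variational
bound on a loss of relative entropy. We do not use the results of these two
papers.

Let $\omega=\sum_iq_i|e_i\rangle\langle e_i|$ be a trace-class operator with all
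$q_i>0$, not necessarily normalized, and let $c_{ij}=\langle e_i|U|j\rangle$. For
$t>0$ define
\[
F_t(\omega)=\sum_{i,j}\frac{p_j^2|c_{ij}|^2}{q_i+tp_j}\;.
\]
In particular, for $\delta>0$,
\begin{align}\label{special}
F_t(\rho)=\ex\,\frac{1}{e^{-\xi}+t},\qquad F_t(\delta\sigma)=\frac1{\delta+t}\;.
\end{align}

\begin{lem}\label{kosaki}
We have
\begin{align}
S(\sigma\|\omega)&=\int_0^\infty\Big(F_t(\omega)-\frac1{1+t}\Big)dt\;,\label{integral}\\
F_t(\omega)&=\sup_a\big\{2\re\tr\sigma a-\tr\omega aa^*-t\tr\sigma a^*a\big\}\;,\label{var}
\end{align}
where the supremum is over bounded operators $a$. In particular $F_t$ is
non-increasing in $\omega$ for the operator order.
\end{lem}

\begin{proof}
Let $Y$ equal $q_i/p_j$ with probability $p_j|c_{ij}|^2$. Then
$S(\sigma\|\omega)=-\ex\ln Y$ and $F_t(\omega)=\ex(Y+t)^{-1}$. Equation
\eqref{integral} follows from
\[
-\ln Y=\int_0^\infty\Big(\frac1{Y+t}-\frac1{1+t}\Big)dt\;.
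\]
The interchange of integral and expectation is allowed because the integrand has
a constant sign for each $Y$, and $\ex(\ln Y)^+\leq\ex Y=\tr\omega<\infty$.

With $a_{ij}=\langle e_i|aU|j\rangle$, the expression in braces in \eqref{var}
equals
\[
\sum_{i,j}\big[2p_j\re(\bar c_{ij}a_{ij})-(q_i+tp_j)|a_{ij}|^2\big]\;.
\]
Each term is maximized by $a_{ij}=p_jc_{ij}/(q_i+tp_j)$, where it equals the
corresponding term of $F_t(\omega)$. Finite truncations of this matrix approach
the supremum.
\end{proof}

\begin{prop}[Converse]\label{converse}
If $G$ is finite of order $N$, then $\chi\leq\ex\min\{\xi,\ln N\}+\ln4$.
\end{prop}

\begin{proof}
Let $\omega=\rho+\sbar$ and $\delta=1/N$. Since $\omega/2$ is an invariant state,
\eqref{pyth} gives
\[
\chi\leq S(\sigma\|\omega/2)=\ln2+S(\sigma\|\omega)\;.
\]
We have $\omega\geq\delta\sigma$ and $\omega\geq\rho$. In \eqref{integral} we use
the first inequality for $t\leq\delta$ and the second for $t>\delta$. By
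\eqref{special},
\begin{align*}
S(\sigma\|\omega)&\leq\int_0^\delta\Big(\frac1{\delta+t}-\frac1{1+t}\Big)dt
+\ex\int_\delta^\infty\Big(\frac1{e^{-\xi}+t}-\frac1{1+t}\Big)dt\\
&=\ln2-\ex\ln(e^{-\xi}+\delta)\;.
\end{align*}
Finally $-\ln(e^{-\xi}+\delta)\leq\min\{\xi,\ln N\}$.
\end{proof}

We turn to the lower bounds on $\chi$. By \eqref{ident} and \eqref{integral},
\begin{align}\label{loss}
D-\chi=\int_0^\infty\ell(t)\,dt,\qquad\ell(t)=F_t(\rho)-F_t(\sbar)\;.
\end{align}
Small thresholds are handled by $F_t(\sbar)\geq0$, which gives, for $t_0>0$,
\begin{align}\label{small}
\int_0^{t_0}\ell(t)\,dt\leq\ex\ln(1+t_0e^{\xi})\;.
\end{align}
For the other thresholds we need test operators. Put
$f_t(\zeta)=1/(e^{-\zeta}+t)$.

\begin{lem}[test operator]\label{test}
Let $f$ be a real function and let $b$ be a bounded operator with entries
$b_{ij}=f(\xi_{ij})U_{ij}$. Then
\[
\ell(t)\leq\ex\,\frac{(f(\xi)-f_t(\xi))^2}{f_t(\xi)}+\tr\big[(\sbar-\rho)\,bb^*\big]\;.
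\]
\end{lem}

\begin{proof}
Take $a=bU^*$ in \eqref{var}, with $\omega=\sbar$. Then $aa^*=bb^*$ and
\begin{align*}
\tr\sigma a&=\tr\rho U^*b=\ex f(\xi)\;,\\
\tr\sigma a^*a&=\tr\rho b^*b=\ex f(\xi)^2\;,\\
\tr\rho bb^*&=\textstyle\sum_{i,j}p_i|b_{ij}|^2=\ex\,e^{-\xi}f(\xi)^2\;.
\end{align*}
Therefore
\[
F_t(\sbar)\geq\ex\Big[2f(\xi)-\frac{f(\xi)^2}{f_t(\xi)}\Big]-\tr\big[(\sbar-\rho)\,bb^*\big]\;.
\]
Subtract this from $F_t(\rho)=\ex f_t(\xi)$.
\end{proof}

The test operators come from the classical Mellin integral
\[
\frac1{1+y}=\int_{\mathbb{R}}\frac{y^{-\theta-iu}}{2\sin\pi(\theta+iu)}\,du,
\qquad y>0,\quad0<\theta<1\;.
\]
With $y=e^{-\zeta}/t$ it becomes
\begin{align}\label{mellin}
f_t(\zeta)=t^{\theta-1}\int_{\mathbb{R}}k_{\theta,t}(u)\,e^{(\theta+iu)\zeta}\,du,
\qquad k_{\theta,t}(u)=\frac{t^{iu}}{2\sin\pi(\theta+iu)}\;.
\end{align}
Since $|\sin\pi(\theta+iu)|^2=\sin^2\pi\theta+\sinh^2\pi u$, we have
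\begin{align}\label{kernel}
|k_{\theta,t}(u)|\leq\frac1{2\sin\pi\theta\,\cosh\pi u}\;.
\end{align}
Note also that $U(z)$ has entries $e^{z\xi_{ij}}U_{ij}$.

\begin{proof}[Proof of Theorem \ref{criterion}]
If $D-\chi=S(\sbar\|\rho)\to0$, then $\|\sbar-\rho\|_1\to0$ by Pinsker's
inequality, and \eqref{cond} follows.

Next, for any bounded $B$,
\begin{align}\label{comm}
\big|\tr(\sbar-\rho)B\big|=\Big|\int_G\tr\rho\,(U_x^*BU_x-B)\,dx\Big|
\leq\int_G\|[B,U_x]\|\,dx\;.
\end{align}
Moreover $\|[A^*,U_x]\|=\|[A,U_x]\|$ for every $A$, because $U_x$ is unitary.
Taking $B=U(iu)U(iu')^*$ shows that \eqref{abel} implies \eqref{cond}.

Now assume \eqref{cond}. Fix $0<t_0<1<t_1$ and $\theta\in(0,1/2)$. For
$t\in[t_0,t_1]$ let
\[
b=t^{\theta-1}\int_{\mathbb{R}}k_{\theta,t}(u)\,U(iu)\,du\;,
\]
a strongly convergent integral of unitaries. By \eqref{mellin}, $b$ has the form
required in Lemma \ref{test}, with $f(\zeta)=e^{-\theta\zeta}f_t(\zeta)$. By
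\eqref{cond}, \eqref{kernel}, and dominated convergence,
$\tr[(\sbar-\rho)bb^*]\to0$ uniformly in $t\in[t_0,t_1]$.

The other term in Lemma \ref{test} is
$\ex f_t(\xi)(1-e^{-\theta\xi})^2$. We have $f_t\leq1/t$. If $\xi\geq0$ then
$(1-e^{-\theta\xi})^2\leq\theta\xi$. If $\xi<0$ then concavity of
$y\mapsto y^{2\theta}$ gives $0\leq e^{-\theta\xi}-1\leq2\theta e^{-\xi/2}$. By
\eqref{jar} this term is at most $(\theta\,\ex\xi^++4\theta^2)/t$.

For $t>t_1$ take $a=1/(1+t)$ in \eqref{var}. This gives
$F_t(\sbar)\geq1/(1+t)$, so that
\[
\int_{t_1}^\infty\ell(t)\,dt\leq\ex\ln\frac{1+t_1}{e^{-\xi}+t_1}\leq\frac1{t_1}\;.
\]
Together with \eqref{loss} and \eqref{small}, these bounds yield
\[
\limsup(D-\chi)\leq\sup\ex\ln(1+t_0e^\xi)
+\big(\theta\sup\ex\xi^++4\theta^2\big)\ln\frac{t_1}{t_0}+\frac1{t_1}\;,
\]
where the suprema are over the sequence of systems. Let $\theta\to0$ and then
$t_1\to\infty$. For every $R>0$,
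\[
\ln(1+t_0e^\xi)\leq t_0e^R+(\ln2+\xi)\,\mathbf{1}\{\xi>R\}\;,
\]
so by uniform integrability the remaining term vanishes as $t_0\to0$.
\end{proof}

From now on we work in the lattice model, and $c_0,c_1,\ldots$ denote constants
that depend only on $d,r,J,\beta$. We use the Lieb--Robinson bound \cite{LR,NOS}
in the following form. There are constants $c_0\geq2$ and $c_1$ such that, for
$A$ supported on $Y$, $B$ supported on $Y'$, and $u\in\mathbb{R}$,
\[
\|[A(iu),B]\|\leq c_0\|A\|\,\|B\|\,e^{c_1|u|}\sum_{y\in Y}\sum_{y'\in Y'}e^{-\dist(y,y')}\;.
\]
The left hand side is also at most $2\|A\|\|B\|$, and the truncation at $2$ can
be applied to each term of the double sum. Taking $B=U_x$ and summing over $x$,
we get
\begin{align}\label{lrsum}
\sum_{x\in\Lambda}\|[A(iu),U_x]\|
&\leq\|A\|\,|Y|\,|X|\sum_{z\in\Lambda}\min\big\{2,c_0e^{c_1|u|-\dist(0,z)}\big\}\nonumber\\
&\leq c_2\|A\|\,|Y|\,|X|\,(1+|u|)^d\;.
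\end{align}

For $0<\theta<1$ we measure the locality of $U(\theta)$ by
\[
M_\theta=\inf\sum_m\|A_m\|\,|Y_m|\;,
\]
where the infimum is over decompositions $U(\theta)=\sum_mA_m$ with $A_m$
supported on a nonempty set $Y_m$. Clearly $\|U(\theta)\|\leq M_\theta$. The
following estimates are of a standard type and are proved in the Appendix.

\begin{lem}[imaginary time]\label{imag}
\begin{itemize}
\item[i.] If $\beta\theta<\gamma$, then
$M_\theta\leq|X|\,(1-\beta\theta/\gamma)^{-|X|/\kappa-1}$.
\item[ii.] If $d=1$, or if the $h_x$ commute, then for fixed $X$ and any
$\theta\in(0,1)$ the quantity $M_\theta$ is bounded uniformly in $L$ and $U$.
\end{itemize}
\end{lem}

\begin{prop}[Direct part]\label{direct}
For every $\theta\in(0,1)$ and $t>0$,
\begin{align}\label{pointwise}
\ell(t)\leq\frac{K_\theta}{N}\,t^{2\theta-2},\qquad
K_\theta=\frac{c_3|X|M_\theta^2}{\sin^2\pi\theta}\;.
\end{align}
Consequently, for $\theta\in(0,1/2)$ and $t_0>0$,
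\begin{align}\label{oneshot}
D-\chi\leq\ex\ln(1+t_0e^\xi)+\frac{K_\theta}{N}\,\frac{t_0^{2\theta-1}}{1-2\theta}\;.
\end{align}
\end{prop}

\begin{proof}
We apply Lemma \ref{test} with $f=f_t$, for which its first term vanishes. By
\eqref{mellin} the corresponding operator is
\[
b=t^{\theta-1}\int_{\mathbb{R}}k_{\theta,t}(u)\,U(\theta+iu)\,du\;.
\]
The operator $U(\theta+iu)$ is the real-time evolution of $U(\theta)$, so its norm
is at most $M_\theta$. Applying \eqref{lrsum} to each term of a decomposition of
$U(\theta)$ gives
\[
\sum_x\|[U(\theta+iu),U_x]\|\leq c_2|X|M_\theta(1+|u|)^d\;.
\]
With \eqref{kernel} we obtain
\[
\|b\|\leq\frac{c_4M_\theta}{\sin\pi\theta}\,t^{\theta-1},\qquad
\sum_x\|[b,U_x]\|\leq\frac{c_4|X|M_\theta}{\sin\pi\theta}\,t^{\theta-1}\;.
\]
By Lemma \ref{test} and \eqref{comm},
\[
\ell(t)\leq\frac1N\sum_x\|[bb^*,U_x]\|\leq\frac{2\|b\|}{N}\sum_x\|[b,U_x]\|\;,
\]
which proves \eqref{pointwise} with $c_3=2c_4^2$. To get \eqref{oneshot},
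integrate \eqref{pointwise} over $t>t_0$ and use \eqref{loss} and \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $D-\chi\geq0$ is part of \eqref{ident}. Let $\theta=s/2$, so that
$\theta<1/2$ and $\beta\theta<\gamma$. By Lemma \ref{imag}, $M_\theta$ and
$K_\theta$ are bounded uniformly in $L$ and $U$. We have $\ln(1+y)\leq y^s/s$ for
$y\geq0$, and
\[
\ex\,e^{s\xi}=\tr\rho\,U(\theta)^*U(\theta)\leq M_\theta^2\;.
\]
Hence \eqref{oneshot} with $t_0=1/N$ gives
\[
D-\chi\leq\Big(\frac{M_\theta^2}{s}+\frac{K_\theta}{1-s}\Big)N^{-s}\;.
\]

In each of the three special cases, Lemma \ref{imag} provides some
$\theta\in(1/2,1)$ for which $K_\theta$ is bounded, and it also shows that
$K_{1/4}$ is bounded. We use \eqref{pointwise} with this $\theta$ for $t\leq1$,
and with $1/4$ for $t>1$. Then \eqref{loss} gives
\[
D-\chi\leq\frac1N\Big(\frac{K_\theta}{2\theta-1}+2K_{1/4}\Big)\;.\qedhere
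\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
The upper bound is Proposition \ref{converse}. For the lower bound let $n=|X|$
and
\[
\theta=\frac1n\min\Big\{\frac14,\frac{\gamma}{2\beta}\Big\}\;.
\]
Lemma \ref{imag} gives $M_\theta\leq n(1-\frac1{2n})^{-2n}\leq4n$. Since
$\sin\pi\theta\geq2\theta$, it follows that $K_\theta\leq K$, where $K=c_5n^5$ and
$c_5\geq1$.

If $K>N$ then $\ex\min\{\xi,\ln N\}-\ln K<0\leq\chi$, and we are done. Otherwise
take $t_0=K/N\leq1$ in \eqref{oneshot}. The last term there is at most
$t_0^{2\theta}/(1-2\theta)\leq2$. Using $D=\ex\,\xi$ we conclude that
\begin{align*}
\chi&\geq-\ex\ln(e^{-\xi}+K/N)-2\\
&\geq\ex\min\{\xi,\ln N-\ln K\}-\ln2-2\\
&\geq\ex\min\{\xi,\ln N\}-5\ln n-\ln(2c_5)-2\;.\qedhere
\end{align*}
\end{proof}

\section{Concluding remarks}
\label{conclusion}

We showed that forgetting the position of a local operation on a thermal spin
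system creates, in the limit of large volume, exactly the entropy that
thermodynamics predicts. The reason is locality of the dynamics, and the phase of
the system plays no role. For large operations the gain is the mean of the
entropy production truncated at the logarithm of the volume.

Two questions remain. The first concerns the rate at low temperature, for
non-commuting interactions in dimension two or more. There Theorem \ref{main}
gives an exponent proportional to the temperature. We do not know whether the
true exponent can be smaller than one. The second concerns interacting particles
in the continuum. Theorem \ref{criterion} reduces Di\'osi's relation for such a
system to an integrability condition on the work and to \eqref{cond}, but in the
continuum we have verified these only for free fermions.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{imag}]
We expand
\begin{align}\label{series}
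U(\theta)=e^{\beta\theta H}Ue^{-\beta\theta H}
=\sum_{m\geq0}\frac{(\beta\theta)^m}{m!}\sum_{x_1,\ldots,x_m}
[h_{x_m},[\cdots[h_{x_1},U]\cdots]]\;.
\end{align}
Each nested commutator has norm at most $(2J)^m$. It vanishes unless, for every
$k$, the ball of radius $r$ around $x_k$ meets the union of $X$ and of the balls
around $x_1,\ldots,x_{k-1}$.

\emph{Claim i.} After $k$ steps this union has at most $|X|+k\kappa$ sites, so
there are at most $\kappa(|X|+k\kappa)$ choices for $x_{k+1}$. Put
$a=|X|/\kappa$ and $y=\beta\theta/\gamma=2J\kappa^2\beta\theta$. A term of order
$m$ is supported on at most $\kappa(a+m)$ sites. Hence
\[
M_\theta\leq\sum_{m\geq0}\frac{y^m}{m!}\,\kappa\prod_{k=0}^{m}(a+k)
=|X|\,(1-y)^{-a-1}\;.
\]

\emph{Claim ii, commuting terms.} Let $H_X$ be the sum of the at most $\kappa|X|$
terms $h_x$ whose balls meet $X$. The other terms commute with $H_X$ and with $U$,
so $U(\theta)=e^{\beta\theta H_X}Ue^{-\beta\theta H_X}$. This operator is
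supported on at most $\kappa^2|X|$ sites and has norm at most
$e^{2\beta J\kappa|X|}$.

\emph{Claim ii, $d=1$.} The argument goes back to Araki \cite{Ara}. Let $I_0$ be
an arc of $n_0$ sites that contains $X$, and let $I_k$ be the union of $I_{k-1}$
and of the ball around $x_k$. For a nonzero term of \eqref{series}, each $I_k$ is
an arc or the whole ring. At step $k$ there are two possibilities. Either the
ball lies inside $I_{k-1}$, which leaves at most $|I_{k-1}|$ choices for $x_k$.
Or it crosses one of the two ends of $I_{k-1}$, which leaves at most $4r$ choices
and adds at most $2r$ sites.

The number of sequences of length $m$ with $j$ steps of the second kind is
therefore at most $\binom mj(4r)^j(n_0+2rj)^{m-j}$, and the corresponding terms
are supported on at most $n_0+2rj$ sites. With $y=2J\beta\theta$, summing first
over $m\geq j$ gives
\[
M_\theta\leq\sum_{j\geq0}\frac{(4ry)^j}{j!}\,(n_0+2rj)\,e^{y(n_0+2rj)}\;.
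\]
This series converges and does not depend on $L$ or $U$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ADJ}
A.~Anshu, V.~K. Devabathini, and R.~Jain, \emph{Quantum communication using
coherent rejection sampling}, Phys. Rev. Lett. \textbf{119} (2017), 120506.

\bibitem{Ara}
H.~Araki, \emph{Gibbs states of a one dimensional quantum lattice}, Commun. Math.
Phys. \textbf{14} (1969), 120--157.

\bibitem{Bou}
G.~Bouch, \emph{Complex-time singularity and locality estimates for quantum
lattice systems}, J. Math. Phys. \textbf{56} (2015), 123303.

\bibitem{CTW}
V.~Chandar, A.~Tchamkerten, and G.~Wornell, \emph{Optimal sequential frame
synchronization}, IEEE Trans. Inform. Th. \textbf{54} (2008), 3725--3728.

\bibitem{CR}
C.-F. Chen and C.~Rouz\'e, \emph{Quantum Gibbs states are locally Markovian},
arXiv:2504.02208, 2025.

\bibitem{CHP}
I.~Csisz\'ar, F.~Hiai, and D.~Petz, \emph{A limit relation for entropy and
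channel capacity per unit cost}, arXiv:0704.0046, 2007.

\bibitem{Dio}
L.~Di\'osi, \emph{Thermodynamic and quantum entropy gain of frame averaging},
arXiv:0711.2822, 2007 (revised 2011).

\bibitem{DFK}
L.~Di\'osi, T.~Feldmann, and R.~Kosloff, \emph{On the exact identity between
thermodynamic and informatic entropies in a unitary model of friction}, Int. J.
Quantum Inf. \textbf{4} (2006), 99--104.

\bibitem{GMS}
G.~Gour, I.~Marvian, and R.~W. Spekkens, \emph{Measuring the quality of a quantum
reference frame: the relative entropy of frameness}, Phys. Rev. A \textbf{80}
(2009), 012307.

\bibitem{Kos}
H.~Kosaki, \emph{Relative entropy of states: a variational expression},
J. Operator Theory \textbf{16} (1986), 335--348.

\bibitem{LR}
E.~H. Lieb and D.~W. Robinson, \emph{The finite group velocity of quantum spin
systems}, Commun. Math. Phys. \textbf{28} (1972), 251--257.

\bibitem{NOS}
B.~Nachtergaele, Y.~Ogata, and R.~Sims, \emph{Propagation of correlations in
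quantum lattice systems}, J. Stat. Phys. \textbf{124} (2006), 1--13.

\bibitem{OP}
M.~Ohya and D.~Petz, \emph{Quantum entropy and its use}, Springer, Berlin, 1993.

\bibitem{Tas}
H.~Tasaki, \emph{Jarzynski relations for quantum systems and some applications},
arXiv:cond-mat/0009244, 2000.

\bibitem{Yang}
T.~H. Yang, \emph{Improved estimate of local Markovianity for quantum Gibbs
states}, arXiv:2609.38007, 2026.

\end{thebibliography}

\end{document}
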